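\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Conservation laws, symmetries and integration of systems of hydrodynamic type for arbitrary Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev showed that the symmetries and conservation laws of a real analytic $\gl$-regular Nijenhuis operator are parametrised by their values on a curve, and integrated an associated system of hydrodynamic type for generic initial curves. We remove $\gl$-regularity from both results and determine when analyticity can be removed.

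For any Nijenhuis operator, near any point, we parametrise all symmetries and conservation laws by Cauchy data on a submanifold whose dimension is the largest geometric multiplicity of an eigenvalue. The data are subject only to explicit tangential equations. Existence holds in the analytic category, and in the smooth category if the eigenvalues are real. Uniqueness holds for every smooth Nijenhuis operator.

In the same two settings we solve the system of hydrodynamic type for every Nijenhuis operator and every initial curve. The eigenvalues and all conserved densities of the operator are found in quadratures, and the solution itself from one system of ODEs. The smooth Cauchy problem is solvable for all curves if and only if the eigenvalues are real.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Foreword}

In \cite[Theorem 1.5]{nij4}, A.~Bolsinov, A.~Konyaev and V.~Matveev describe all symmetries and conservation laws of a Nijenhuis operator $L$ near a possibly singular point, assuming that $L$ is $\gl$-regular and real analytic. They ask whether the description survives in the smooth category, and show by examples that much of their theory breaks down without $\gl$-regularity. Extending the work of E.~Ferapontov \cite{fer} on the diagonal case, they also integrate the Lorenzoni--Magri system \cite{ml} of a $\gl$-regular operator for initial curves with cyclic velocity \cite[Theorem 1.7]{nij4}. One step of their algorithm is a Cauchy problem for a symmetry, which they solve in quadratures near algebraically generic points.

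The earlier existence theorems for conservation laws \cite{gm,osborn,turiel} concern operators of locally constant algebraic type. The later work known to us either keeps the regularity assumption \cite{st,lpg} or replaces the powers of $L$ by another commutative algebra of operators with a cyclic vector \cite{dual}. Here the Jordan structure of $L$ is arbitrary and may change from point to point in any way. We obtain the following results.

\begin{itemize}
\item We find exactly which Cauchy data on a \emph{generating} submanifold extend to conservation laws and to symmetries, strong or not. This is done in the analytic category and, for real eigenvalues, in the smooth one.

\item We prove that the extension is unique for every smooth Nijenhuis operator, with no condition on the eigenvalues.

\item We solve the Lorenzoni--Magri system for all Nijenhuis operators and all initial curves. In the $\gl$-regular case the result is a closed formula in quadratures, valid at singular points too.

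\item We show that in the smooth category the reality of the eigenvalues cannot be omitted from the existence statements.
\end{itemize}

Our model is the Severi--Tomassini theorem \cite{tom} on holomorphic extension of analytic CR functions, which corresponds to $L^2=-\Id$. The method is to move points along vector fields in the image of $z\,\Id-L$, for all values of the parameter $z$ at once. That these vector fields form a Lie algebra is classical \cite{ksm}. The proof of the key Lemma~\ref{l:key} adapts the usual proof of the versality theorem of singularity theory \cite{martinet}. The operator $\delta$ used below and its relation to the tangent lift can be found in \cite{bdn}.

\subsection{Basic definitions}

For commuting operator fields $L,R$ on an $n$-dimensional manifold $\M$, put
$$
\langle L,R\rangle(\xi,\eta)=R[L\xi,\eta]+L[\xi,R\eta]-[L\xi,R\eta]-LR[\xi,\eta].
$$
As in \cite{nij4}, $R$ is a \emph{symmetry} of $L$ if this tensor is skew-symmetric, and a \emph{strong symmetry} if it is zero. A \emph{conservation law} is a $1$-form $\alpha$ such that $\alpha$ and $L^*\alpha$ are closed. From now on $L$ is \emph{Nijenhuis}, that is, $\langle L,L\rangle=0$. We write $z-L$ for $z\,\Id-L$ and
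$$
\chi(z)=\det(z-L)=z^n-\sigma_1z^{n-1}-\dots-\sigma_n .
$$
A \emph{morphism} of Nijenhuis manifolds is a map $f:(\M,L)\to(\M',L')$ with $\ddd f\circ L=L'\circ\ddd f$.

We call a submanifold $S\subset\M$ \emph{generating} if
$$
T_qS+L\,T_qS+\dots+L^{n-1}T_qS=T_q\M\qquad\text{for all } q\in S .
$$
The least dimension of a generating submanifold through a point $\pp$ is the largest geometric multiplicity of an eigenvalue of $L(\pp)$. It equals one exactly when $L(\pp)$ is \emph{$\gl$-regular}, i.e., has a cyclic vector. By a tensor field \emph{along} $S$ we mean a section over $S$ of a tensor bundle of $\M$.

A tensor $Q$ of type $(1,r)$ is \emph{$L$-linear} if $Q(\dots,L\eta,\dots)=LQ(\dots,\eta,\dots)$ for each argument. Define
$$
\delta_\xi\eta=L[\xi,\eta]-[L\xi,\eta]=(\mathcal L_\eta L)\xi,
$$
$$
(\delta_\xi Q)(\eta_1,\dots,\eta_r)=\delta_\xi\bigl(Q(\eta_1,\dots,\eta_r)\bigr)-\sum_iQ(\eta_1,\dots,\delta_\xi\eta_i,\dots,\eta_r).
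$$
The last expression is tensorial at the points where $Q$ is $L$-linear. In local coordinates, with the notation $B_\xi\eta=(\partial_\eta L)\xi$,
\begin{equation}\label{e:delta}
\delta_\xi Q=L\,\partial_\xi Q-\partial_{L\xi}Q+B_\xi Q-\sum_iQ(\dots,B_\xi\,\cdot\,,\dots).
\end{equation}
A \emph{relation} at $q\in S$ is a sequence $v=(v_0,\dots,v_m)$ in $T_qS$ with $\sum L^jv_j=0$. For a relation, put
$$
v'=\sum_j jL^{j-1}v_j,\qquad \delta_v=\sum_{0\le i<j\le m}L^{j-1-i}\,\delta_{L^iv_j}.
$$
By \eqref{e:delta}, the first order part of $\delta_v$ telescopes to $\sum L^j\partial_{v_j}$. Hence $\delta_v$ can be applied to $L$-linear tensors given only along $S$.

Our statements concern germs at a point $\pp$ of the initial submanifold or curve. The existence theorems hold in each of the following two cases, and solutions are sought in the category of the data.
\begin{itemize}
\item[(A)] All data are real analytic.
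\item[(H)] All data are $C^\infty$, and the eigenvalues of $L$ are real at the points of the initial submanifold or curve.
\end{itemize}

\subsection{Main Results: General Theory}

\begin{Theorem}\label{t:ex}
Let $L$ be a Nijenhuis operator and $S\ni\pp$ a generating submanifold. Assume {\rm(A)} or {\rm(H)}.
\begin{enumerate}
\item A covector field $\alpha$ along $S$ extends to a conservation law if and only if the pull-backs to $S$ of $\alpha,L^*\alpha,\dots,(L^*)^{2n-1}\alpha$ are closed.
\item Let $R$ and $T$ be tensor fields of types $(1,1)$ and $(1,2)$ along $S$. Then $R$ extends to a symmetry with $\langle L,R\rangle=T$ along $S$ if and only if $R$ and $T$ are $L$-linear, $T$ is skew-symmetric, and
\begin{equation}\label{e:tang}
\delta_vR=T(v',\cdot\,),\qquad \delta_vT=0\qquad\text{for all relations } v.
\end{equation}
\end{enumerate}
\end{Theorem}

The next theorem shows that these extensions are unique, and that the strong symmetries are those with $T=0$. It needs neither (A) nor (H), so real eigenvalues may collide and become complex.

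\begin{Theorem}\label{t:un}
Let $L$ be any $C^\infty$ Nijenhuis operator and $S\ni\pp$ a generating submanifold.
\begin{enumerate}
\item A conservation law that vanishes at the points of $S$ vanishes near $\pp$.
\item If $R$ is a symmetry and $\langle L,R\rangle$ vanishes at the points of $S$, then $R$ is strong near $\pp$. If $R$ also vanishes at the points of $S$, then $R=0$ near $\pp$.
\end{enumerate}
\end{Theorem}

When $S$ is a curve the tangential equations disappear. In case (A) we then recover \cite[Theorem 1.5]{nij4}. The smooth case, which is the subject of \cite[Remark 1.2]{nij4}, is as follows. Recall that a symmetry $\sum g_iL^{n-i}$ of a $\gl$-regular operator is called \emph{regular} if the $\ddd g_i$ are independent, and a conservation law is called \emph{regular} if it is a cyclic covector.

\begin{Corollary}\label{c:reg}
Let $L$ be a $C^\infty$ $\gl$-regular Nijenhuis operator and $S\ni\pp$ a generating curve. The following are equivalent:
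\begin{enumerate}
\item[\rm(a)] the eigenvalues of $L$ are real near $\pp$;
\item[\rm(b)] every smooth covector field along $S$ extends to a conservation law;
\item[\rm(c)] every smooth operator field along $S$ commuting with $L$ extends to a symmetry.
\end{enumerate}
If they hold, there exist a regular symmetry $R_0$ with $R_0(\pp)=0$ and a regular conservation law $\alpha_0$. For any such pair, the symmetries are exactly the operators $R=\sum_{i=1}^n v_i(R_0)L^{n-i}$ with smooth germs $v_i$ at $0\in\R$, and the conservation laws are exactly the forms $R^*\alpha_0$.
\end{Corollary}

The second part of Theorem \ref{t:ex} is deduced from a nonlinear extension theorem. It imposes no condition on the target.

\begin{Theorem}\label{t:mor}
Let $(\M,L)$ and $(\M',L')$ be Nijenhuis manifolds, $S\ni\pp$ a generating submanifold of $\M$, and $f:S\to\M'$ a map. Assume {\rm(A)} or {\rm(H)}. Then $f$ extends to a morphism if and only if, for each $q\in S$, the differential $\ddd f_q$ extends to a linear map $F_q:T_q\M\to T_{f(q)}\M'$ with $F_qL=L'F_q$. The morphism is unique.
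\end{Theorem}

\subsection{Main Results: Applications}

Let $\chi_i(z)=z^i-\sigma_1z^{i-1}-\dots-\sigma_i$ and $A_i=\chi_i(L)$. Equivalently, $\chi(z)(z-L)^{-1}=\sum_{i=0}^{n-1}z^{n-1-i}A_i$. The Cauchy problem studied in \cite{fer,nij4} is
\begin{equation}\label{sys}
u_{t_i}=A_i(u)\,u_x,\quad i=1,\dots,n-1,\qquad u(x,0,\dots,0)=\gamma(x).
\end{equation}
We put $t_0=x$ and $\pp=\gamma(0)$.

\begin{Theorem}\label{t:cauchy}
Let $L$ be any Nijenhuis operator and $\gamma$ any curve. Assume {\rm(A)} or {\rm(H)}. Then \eqref{sys} has exactly one solution. The same is true for every subsystem of \eqref{sys}, in particular for each single equation. In case {\rm(H)} the eigenvalues of $L$ remain real on the solution.
\end{Theorem}

Case (A) is known: it follows from the compatibility of the equations \cite{ml} and the Cauchy--Kovalevskaya theorem. In case (H) the equations are at best weakly hyperbolic, with Jordan blocks of varying size, and for general systems of this kind the smooth Cauchy problem need not be solvable.

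In both cases the solution can be written down. Put $\Delta(z,x)=\det\bigl(z-L(\gamma(x))\bigr)$, and let $a(z)=a_0+a_1z+\dots+a_{n-1}z^{n-1}$ be a polynomial with small real coefficients. We shall see that the equation
\begin{equation}\label{e:roots}
\Delta(z,a(z))=0
\end{equation}
has $n$ roots near the spectrum of $L(\pp)$, counted with multiplicity. Denote by $\Res$ the sum of the residues at these roots. In case (H) the roots are real, and the residues are computed from Taylor expansions. Write $\ddd a(z)=\sum z^j\ddd a_j$.

\begin{Theorem}\label{t:quad}
In the setting of Theorem \ref{t:cauchy} the following holds.
\begin{enumerate}
\item The forms
$$
\omega_i=\Res\frac{z^{n-1-i}\,\ddd a(z)}{\Delta(z,a(z))},\qquad i=0,\dots,n-1,
$$
are closed and independent. So the equations $\int_0^a\omega_i=t_i$ determine $a$ as a function of $t=(t_0,\dots,t_{n-1})$.
\item For this $a$, the roots of \eqref{e:roots} are the eigenvalues of $L(u(t))$. For every conservation law $\ddd f$ of $L$,
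\begin{equation}\label{e:quad}
f(u(t))=f(\pp)+\int_0^{a}\Res\Bigl[\,\ddd f\bigl((z-L)^{-1}\gamma'\bigr)\big|_{x=a(z)}\;\ddd a(z)\Bigr],
\end{equation}
and the form under the integral is closed.
\item The point $u(t)$ is obtained from $a$ by integrating the system of $n$ ODEs \eqref{e:ode} below, with $c=\gamma(a(z))$.
\end{enumerate}
\end{Theorem}

Thus, given $n$ conservation laws independent at $\pp$, formula \eqref{e:quad} integrates \eqref{sys} in quadratures for \emph{every} initial curve. The algorithm of \cite[Theorem 1.7]{nij4} starts from such a collection too, namely from a regular hierarchy. We need neither a cyclic velocity vector nor an auxiliary symmetry.

Finally, the reality of the eigenvalues is necessary.

\begin{Theorem}\label{t:sharp}
For a $C^\infty$ Nijenhuis operator $L$ on $\M$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the eigenvalues of $L$ are real everywhere;
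\item[\rm(b)] the first statement of Theorem \ref{t:ex} holds in the smooth category for all generating $S$ and all $\pp\in S$;
\item[\rm(c)] problem \eqref{sys} has a smooth local solution for every smooth curve $\gamma$.
\end{enumerate}
\end{Theorem}

\subsection{Four examples}

\begin{Ex}
Let $L=u^3\,\Id+\partial_2\otimes\ddd u^3$ on $\R^3$ and $S=\{u^2=0\}$. For $\alpha=\sum\alpha_i\ddd u^i$ we have $(L^*)^j\alpha=(u^3)^j\alpha+j(u^3)^{j-1}\alpha_2\,\ddd u^3$. The conditions of Theorem \ref{t:ex} become $\partial_3\alpha_1=\partial_1\alpha_3$ and $\alpha_1=\partial_1\alpha_2$. Their solutions are precisely the values on $S$ of the conservation laws $\ddd\bigl(g(u^1,u^3)\exp u^2+h(u^3)\bigr)$ listed in \cite[Example 1.2]{nij4}.
\end{Ex}

\begin{Ex}
The tensor $T$ is a necessary part of the Cauchy data. On $\R^4$ take $L=\partial_{y^1}\otimes\ddd x^1+\partial_{y^2}\otimes\ddd x^2$ and $R=\partial_{y^1}\otimes(y^1\ddd x^2-y^2\ddd x^1)$. Then $LR=RL=0$ and $\langle L,R\rangle=-\partial_{y^1}\otimes\ddd x^1\wedge\ddd x^2$. So $R$ is a non-zero symmetry vanishing on the generating plane $y=0$.
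\end{Ex}

\begin{Ex}
On the space of real $m\times m$ matrices $u$, $m\ge2$, the operator $L(u)\xi=u\xi$ is Nijenhuis and nowhere $\gl$-regular. The first equation of \eqref{sys} is $u_t=(u-m\operatorname{tr}u)u_x$. Theorem \ref{t:cauchy} applies to every smooth curve of symmetric matrices. The curve may pass through $u=0$, although every neighbourhood of this point contains matrices with non-real eigenvalues.
\end{Ex}

\begin{Ex}
Let $V$ be any vector field on $\R^{n-1}$. Then $L=V\otimes\ddd u^n$ is a Nijenhuis operator on $\R^n$, and $A_1=L$. The solution of \eqref{sys} with $\gamma(x)=(y,x)$ is $(\Phi_V^{t_1}(y),x)$, where $\Phi_V$ is the flow of $V$. So \eqref{sys} contains every autonomous system of ODEs, and the integration of ODEs in Theorem \ref{t:quad} cannot be avoided in general.
\end{Ex}

\section{Proofs: General Theory}

We use the following known facts about an arbitrary Nijenhuis operator.
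\begin{itemize}
\item[(F1)] If $\alpha$ is a conservation law, then all $(L^*)^j\alpha$ are closed \cite[Lemma 2.5]{nij4}. Hence so is $(z-L^*)^{-1}\alpha$, wherever it is defined.
\item[(F2)] $\ddd\chi(z)=-\chi(z)(z-L^*)^{-1}\ddd\sigma_1$, see \cite[Section 2.3]{nij}. It follows that $L^*\ddd\lambda=\lambda\,\ddd\lambda$ for every smooth eigenvalue $\lambda$, real or not.
\item[(F3)] A factorisation of $\chi$ at a point into two coprime real polynomials gives a local splitting $(\M,L)=(\M_1,L_1)\times(\M_2,L_2)$. Every symmetry or conservation law of $L$ is the direct sum of symmetries or conservation laws of the factors \cite[Theorem 1.1]{nij4}.
\item[(F4)] Let $\jmath(z)=\pm\ii$ for $\pm\im z>0$. If $L$ has no real eigenvalues, then $J=\jmath(L)$ is a complex structure for which $L$ is holomorphic \cite[Theorem 3.3]{nij}.
\end{itemize}
We also use the preparation and division theorems of Weierstrass and Malgrange \cite{malgrange}. They say that an analytic or smooth germ $D(z,a)$, for which $D(\cdot,0)$ has a zero of order $m$, is a unit times a monic polynomial in $z$ of degree $m$, and that every germ is a multiple of $D$ plus a polynomial in $z$ of degree less than $m$.

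\subsection{Points depending on a spectral parameter}

We work in a chart around $\pp$. For any constant $z$ and $N=z-L$, the Nijenhuis condition is equivalent to
\begin{equation}\label{e:nij}
(\partial_{N\xi}L)\eta-(\partial_{N\eta}L)\xi=N\bigl((\partial_\xi L)\eta-(\partial_\eta L)\xi\bigr).
\end{equation}

Fix a finite set $\Sigma$ containing the spectrum of $L(\pp)$, real in case (H) and invariant under conjugation in case (A). The variable $z$ ranges over a small neighbourhood $\Omega$ of $\Sigma$, which may be shrunk finitely many times. In case (H), $\Omega$ is a union of real intervals, and $\OO$ denotes the real smooth functions of $z$ and of the parameters present. In case (A), $\Omega$ is a union of complex discs, all data are extended holomorphically, and $\OO$ denotes the holomorphic functions commuting with complex conjugation.

Suppose that all eigenvalues of a constant matrix $L_0$ lie in $\Omega$. Then every $v(z)\in\OO^n$ has a unique decomposition
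\begin{equation}\label{e:const}
v=(z-L_0)w+v_0,\qquad w\in\OO^n,\quad v_0\in\R^n.
\end{equation}
Indeed, modulo $\det(z-L_0)$ the function $v$ is a polynomial, which can be divided by $z-L_0$. Also, $v_0$ must be the sum of the residues of $(z-L_0)^{-1}v$.

A \emph{family} is a map $c(z,a)$ of class $\OO$ into the chart, where the parameter $a$ lies near a compact set $K\subset\R^m$, such that $c(z,a)=\pp$ for $a\in K$. Unless stated otherwise, $K=\{0\}$. Put $N_c=z-L(c)$. A \emph{homotopy} is a family $C(z,a,s)$, $s\in[0,1]$, equal to $\pp$ for $a\in K$, such that
\begin{equation}\label{e:hom}
\partial_sC=N_C\,w\qquad\text{for some } w\in\OO^n .
\end{equation}
Families joined by a finite chain of homotopies are called \emph{equivalent}. The symbol $\partial_a$ stands for the derivative in any direction of the parameter space.

\begin{Lemma}\label{l:tr}
For a homotopy from $c_0$ to $c_1$ there are invertible matrices $G,H$ of class $\OO$ with
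$$
GN_{c_1}=N_{c_0}H,\qquad G\,\partial_ac_1-\partial_ac_0\in N_{c_0}\OO^n .
$$
\end{Lemma}

\begin{proof}
Put $N=N_C$, $B=B_w$ and $B'=B_w-\partial_wL$. From \eqref{e:nij} with $\xi=w$, and from \eqref{e:hom}, we get
$$
\partial_sN=-BN+NB',\qquad \partial_s\partial_aC=-B\,\partial_aC+N\partial_aw .
$$
Solve $\partial_sG=GB$, $\partial_sH=HB'$ with $G=H=\Id$ at $s=0$. Then $\partial_s(GNH^{-1})=0$, so $GN=N_{c_0}H$. Hence $\partial_s(G\,\partial_aC)=N_{c_0}H\,\partial_aw$, and it remains to integrate in $s$.
\end{proof}

The first identity is proved for each $z$ separately. So $z-L$ has constant rank along any path satisfying \eqref{e:hom}, whatever the spectrum of $L$.

For $a$ near $K$, the function $\det N_c(\cdot,a)$ has at most $n$ zeros in $\Omega$, counted with multiplicity. We call $c$ \emph{proper} if there are exactly $n$. By Lemma \ref{l:tr}, equivalence preserves this property. In case (A) every family is proper by Rouch\'e's theorem. In case (H) a family $u(a)$ independent of $z$ is proper if and only if $L(u(a))$ has real spectrum.

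\begin{Lemma}\label{l:proper}
In case {\rm(H)}, a family $c$ is proper if $L(c(z,a))$ has real spectrum for all $z,a$.
\end{Lemma}

\begin{proof}
Let $I\subset\Omega$ be a small closed interval around an eigenvalue of $L(\pp)$ of multiplicity $m$. Fix $a$ near $K$ and put $P(y,z)=\det\bigl(y-L(c(z,a))\bigr)$. For $\varepsilon\ne0$, the operator $1+\varepsilon\partial_y$ preserves the reality of the roots of a polynomial, and lowers their maximal multiplicity unless they are simple \cite{nuij}. Hence, for small $\varepsilon$ and $z\in I$, the polynomial $P_\varepsilon=(1+\varepsilon\partial_y)^{n-1}P$ has $m$ roots $y_1(z)<\dots<y_m(z)$ in $I$. Each $y_j:I\to I$ is continuous and so has a fixed point. These are $m$ distinct zeros of $P_\varepsilon(z,z)$. As $\varepsilon\to0$, this function tends to $\det N_c$ in $C^\infty(I)$. By Rolle's theorem the limit has at least $m$ zeros in $I$, counted with multiplicity.
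\end{proof}

Let $c$ be proper and $h\in\OO$. On each component of $\Omega$, preparation and division express $h/(\det N_c)^k$ as an element of $\OO$ plus a rational function of $z$ with smooth (in case (A), analytic) coefficients. By properness, all poles of this rational function lie in $\Omega$. So the sum of residues $\Res h/(\det N_c)^k$ is given by contour integrals of rational functions. In particular, \emph{it is smooth (analytic) in $a$, and $\Res$ commutes with $\partial_a$.}

\begin{Lemma}\label{l:key}
Every proper family $c$ is homotopic to a family $u(a)$ independent of $z$, such that $u(a)=c(\cdot,a)$ whenever $c(\cdot,a)$ is constant. For each fixed $a$ near $K$ there is a linear map $E_a:\OO^n\to\R^n$ with
\begin{equation}\label{e:E}
E_a(zv)=L(u(a))\,E_a(v),\qquad \ker E_a=N_c\,\OO^n,\qquad E_a(\partial_ac)=\partial_au .
\end{equation}
In case {\rm(H)}, two equivalent proper families independent of $z$ coincide.
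\end{Lemma}

\begin{proof}
Fix $\lambda\in\Sigma$ and put $c_0(a)=\re c(\lambda,a)$ and $c_s=(1-s)c_0+sc$. Introduce a further parameter $y\in\R^n$ and let $N=z-L(c_s+y)$. We claim that, for $(a,s,y)$ near $K\times[0,1]\times\{0\}$,
\begin{equation}\label{e:div}
c-c_0=N\,w(z,a,s,y)+V(a,s,y),
\end{equation}
with $w,V$ of class $\OO$ and $V$ independent of $z$.

Consider germs along $\Sigma$ at one point of $K\times[0,1]\times\{0\}$. At this point $N=z-L(\pp)$. The module $\OO^n/N\OO^n$ is annihilated by $\det N$. By the division theorem it is therefore finitely generated over the local ring of germs of functions of $(a,s,y)$. Modulo the maximal ideal of this ring, it is spanned by the constant vectors, by \eqref{e:const}. Nakayama's lemma gives \eqref{e:div} near the chosen point. In case (H) we glue these decompositions by a partition of unity in $(a,s,y)$. In case (A) they agree, because $V=(\oint N^{-1}\ddd z)^{-1}\oint N^{-1}(c-c_0)\,\ddd z$ for a contour around $\Sigma$. This proves the claim.

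Now solve
\begin{equation}\label{e:ode}
\frac{\ddd y}{\ddd s}=-V(a,s,y),\quad y(1)=0,\qquad\text{and put}\quad u(a)=c_0(a)+y(0).
\end{equation}
If $c(\cdot,a)$ is constant, then $V(a,s,0)=0$ by properness and the uniqueness in \eqref{e:const}. Hence $y\equiv0$ and $u(a)=c(\cdot,a)$. This applies to all $a\in K$, so for $a$ near $K$ the solution exists on $[0,1]$. By \eqref{e:div}, $C=c_s+y(s)$ is a homotopy from $u$ to $c$.

Take $G$ from Lemma \ref{l:tr}, and let $E_a(v)$ be the constant term of $Gv$ in \eqref{e:const} with $L_0=L(u(a))$. This makes sense because $u$ is proper. The first property in \eqref{e:E} is immediate, and the other two restate Lemma \ref{l:tr}.

For the last assertion, reparametrise the homotopies joining $u_0$ to $u_1$ to be constant near their ends, and concatenate them. We get one smooth homotopy $C$. It is a proper family with parameter $(a,s)$ near $K\times[0,1]$, so the construction above gives a map $u(a,s)$. We have $u(a,0)=u_0(a)$, $u(a,1)=u_1(a)$, and $\partial_su=E_{a,s}(N_Cw)=0$.
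\end{proof}

Here is our main use of this lemma. Let $\gamma:(\R^k,0)\to(\M,\pp)$ be a map, along which $L$ has real spectrum in case (H). Let $\mathcal P_d$ be the space of $\R^k$-valued polynomials $a(z)$ of degree at most $d$. The family $c(z,a)=\gamma(a(z))$ is proper by Lemma \ref{l:proper}. So we obtain a map $U_\gamma:(\mathcal P_d,0)\to(\M,\pp)$ with
\begin{equation}\label{e:U}
U_\gamma=\gamma\ \text{ on }\ \mathcal P_0=\R^k,\qquad (\ddd U_\gamma)_a(\dot a)=E_a\bigl(\ddd\gamma_{a(z)}\,\dot a(z)\bigr),\quad \dot a\in\mathcal P_d .
\end{equation}
In particular,
\begin{equation}\label{e:shift}
\ddd U_\gamma(z\dot a)=L\,\ddd U_\gamma(\dot a)\qquad\text{for }\dot a\in\mathcal P_{d-1}.
\end{equation}

Solutions of PDEs are a second source of homotopies.

\begin{Lemma}\label{l:char}
Let $u(x,t)$, $x\in\R^k$, $t\in\R^m$, be a smooth solution of
\begin{equation}\label{e:evol}
\partial_{t_l}u=\sum_i b_{li}\bigl(x,t,L(u)\bigr)\,\partial_{x_i}u,\qquad u(0,0)=\pp,
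\end{equation}
where the $b_{li}(x,t,z)$ are polynomials in $z$ with smooth coefficients. For $z$ in a bounded real interval and small $(x,t)$, define $X(z,x,t,s)$ by
$$
\partial_sX_i=-\sum_l t_l\,b_{li}(X,st,z),\qquad X|_{s=1}=x,
$$
and put $X^0=X|_{s=0}$. Then $C=u(X,st)$ satisfies \eqref{e:hom} and joins $u(X^0,0)$ to $u(x,t)$.
\end{Lemma}

\begin{proof}
We have $\partial_sC=\sum_{l,i}t_l\bigl(b_{li}(L)-b_{li}(z)\bigr)\partial_{x_i}u$, and $b_{li}(L)-b_{li}(z)$ is divisible by $z-L$.
\end{proof}

For a generating submanifold $S$ we always take coordinates $(x,t)$ centred at $\pp$ in which $S=\{t=0\}$. Near $\pp$ we can then write
\begin{equation}\label{e:gen}
\partial_{t_l}=\sum_i b_{li}(x,t,L)\,\partial_{x_i}.
\end{equation}
So every morphism defined on $\M$ satisfies \eqref{e:evol} with these fixed $b_{li}$ and with the operator of its target.

\subsection{Extension of morphisms: proof of Theorem \ref{t:mor}}\label{s:mor}

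The condition is clearly necessary. Assume that it holds. Since $F(L^jv)=L'^j\ddd f(v)$ for $v\in TS$, the map $F_q$ depends smoothly (analytically) on $q$.

In case (H) we first reduce to the situation where $L'$ has real spectrum on $f(S)$. For $q\in S$, use (F3) to split $\M'$ at $f(q)$ into two factors, which carry the real and the non-real eigenvalues of $L'(f(q))$. A linear map intertwining two operators with disjoint spectra is zero. Hence the second component of $f$, and of any morphism extending $f$, is constant near $q$. For $q=\pp$ this allows us to discard the second factor, so that $L'(f(\pp))$ has real spectrum. For general $q$ it shows that, for each $\mu\notin\R$, the closed set $\{q\in S:\det(\mu-L'(f(q)))=0\}$ is open. This set misses $\pp$, and we may take $S$ connected, so it is empty.

Let $\iota:S\to\M$ be the inclusion, and let $\Sigma$ contain the spectra of $L(\pp)$ and $L'(f(\pp))$. Consider $U=U_\iota$ and $U'=U_f$ on $\mathcal P_n$. By \eqref{e:U} and \eqref{e:shift},
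\begin{equation}\label{e:dU}
\ddd U_a\Bigl(\sum z^j\dot a_j\Bigr)=\sum L^j\dot a_j\qquad\text{for } a\in\mathcal P_0=S .
\end{equation}
As $S$ is generating, $\ddd U_a$ maps $\mathcal P_{n-1}$ onto the tangent space of $\M$ for all small $a$.

Suppose that $\ddd U_a(\dot a)=0$. By \eqref{e:E}, $\ddd\iota\,\dot a(z)=(z-L)w(z)$ with $w\in\OO^n$, all tensors being evaluated at $a(z)$. Applying $F$, we get $\ddd f\,\dot a(z)=(z-L')Fw(z)$, and hence $\ddd U'_a(\dot a)=0$. Thus $U'$ is locally constant on the fibres of the submersion $U$, that is, $U'=\tilde f\circ U$ for some map $\tilde f$. Restriction to $\mathcal P_0$ gives $\tilde f|_S=f$. For $\dot a\in\mathcal P_{n-1}$, formula \eqref{e:shift} gives
$$
\ddd\tilde f\,L\,\ddd U(\dot a)=\ddd U'(z\dot a)=L'\,\ddd\tilde f\,\ddd U(\dot a).
$$
So $\tilde f$ is a morphism.

In case (A), equations \eqref{e:evol} determine the Taylor series of a morphism extending $f$. In case (H), every such morphism is equivalent to the proper family $f(X^0)$ by Lemma \ref{l:char}, and $X^0$ depends only on \eqref{e:gen}. Uniqueness follows from Lemma \ref{l:key}. Theorem \ref{t:mor} is proved.

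The map $U$ is a submersion and a proper family. So we have also shown that \emph{in case {\rm(H)} the eigenvalues of $L$ are real in a neighbourhood of $\pp$.}

\subsection{Existence of conservation laws and symmetries: proof of Theorem \ref{t:ex}}

In the first statement, necessity is (F1). For sufficiency, consider the form $\theta_z=\iota^*\bigl((z-L^*)^{-1}\alpha\bigr)$ on $S$. By assumption $\ddd\theta_z=O(z^{-2n-1})$ as $z\to\infty$. Since $\chi(z)^2\ddd\theta_z$ is a polynomial in $z$, we get $\ddd\theta_z=0$. Define two $1$-forms near $0\in\mathcal P_n$ by
$$
\vartheta_j(\dot a)=\Res\,z^j\,\theta_z|_{a(z)}\bigl(\dot a(z)\bigr),\qquad j=0,1 .
$$
For fixed $z$, the expression under $\Res$ is the pull-back of $z^j\theta_z$ by the map $a\mapsto a(z)$. Hence $\vartheta_j$ is closed. Let $U$ be as in Section \ref{s:mor}. If $\ddd U(\dot a)=0$, then $\ddd\iota\,\dot a=(z-L)w$ and $\vartheta_j(\dot a)=\Res z^j\alpha(w)=0$. So a primitive of $\vartheta_j$ is constant on the fibres of $U$, and $\vartheta_j=U^*\alpha_j$ for a closed form $\alpha_j$ on $\M$. For $\dot a\in\mathcal P_{n-1}$ we have $\vartheta_1(\dot a)=\vartheta_0(z\dot a)$, so $\alpha_1=L^*\alpha_0$ by \eqref{e:shift}. At the points of $\mathcal P_0$ we have $\vartheta_0(\dot a)=\alpha\bigl(\sum L^j\dot a_j\bigr)$, so $\alpha_0=\alpha$ along $S$ by \eqref{e:dU}. This proves the first statement.

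For the second statement we prolong the equation for symmetries, as one does for Killing fields.

\begin{Lemma}\label{l:prol}
If $R$ is a symmetry, then $T=\langle L,R\rangle$ is $L$-linear and
\begin{equation}\label{e:prol}
\delta_\xi R=T(\xi,\cdot\,),\qquad\delta_\xi T=0\qquad\text{for all }\xi .
\end{equation}
\end{Lemma}

\begin{proof}
The first equation is the definition of $\langle L,R\rangle$. The Nijenhuis condition says that $\delta_\xi$ commutes with $L$. So $T(\xi,\cdot\,)=[\delta_\xi,R]$ commutes with $L$, and $T$ is $L$-linear by skew-symmetry.

Let $\xi,\eta$ be commuting vector fields and $\dot L=\mathcal L_\zeta L$. The Lie derivative of the Nijenhuis torsion along $\zeta$ vanishes:
$$
[\dot L\xi,L\eta]+[L\xi,\dot L\eta]-L[\dot L\xi,\eta]-L[\xi,\dot L\eta]-\dot L\bigl([L\xi,\eta]+[\xi,L\eta]\bigr)=0 .
$$
Since $\dot L\xi=\delta_\xi\zeta$, this means $[\delta_\xi,\delta_\eta]\zeta=\delta_\kappa\zeta$, where $\kappa=\delta_\xi\eta-\delta_\eta\xi$. By the Jacobi identity,
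$$
[\delta_\xi,T(\eta,\cdot\,)]-[\delta_\eta,T(\xi,\cdot\,)]=T(\kappa,\cdot\,),
$$
that is, $(\delta_\xi T)(\eta,\zeta)=(\delta_\eta T)(\xi,\zeta)$. A tensor that is symmetric in $\xi,\eta$ and skew-symmetric in $\eta,\zeta$ is zero.
\end{proof}

The lemma gives the necessity of the conditions. For sufficiency we interpret \eqref{e:prol} as the equation of a morphism. On $T\M\oplus T\M$ with coordinates $(u,\zeta,\eta)$, and on $T\M$ with coordinates $(u,\eta)$, define
$$
\widetilde L(\xi,\dot\zeta,\dot\eta)=\bigl(L\xi,\ L\dot\zeta+B_\xi\zeta+\xi,\ L\dot\eta+B_\xi\eta\bigr),\qquad
\widehat L(\xi,\dot\eta)=\bigl(L\xi,\ L\dot\eta+B_\xi\eta\bigr).
$$
Over the algebra $\R[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$, the operator $\widetilde L$ is the matrix $L(u+\varepsilon_1\zeta+\varepsilon_2\eta)+\varepsilon_1\Id$. Identity \eqref{e:nij} is preserved by this substitution and by adding a constant scalar to $L$. Hence $\widetilde L$ is Nijenhuis, and so is $\widehat L$ for the same reason. Both have the same eigenvalues as $L$.

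For arbitrary tensor fields $R,T$, put
$$
\Psi(u,\zeta,\eta)=\bigl(u,\ R\eta+T(\zeta,\eta)\bigr).
$$
The map $\widehat L\,\ddd\Psi-\ddd\Psi\,\widetilde L$ vanishes on all vectors $(0,\dot\zeta,\dot\eta)$ if and only if $R$ and $T$ are $L$-linear. By \eqref{e:delta}, its value on $(\xi,0,0)$ is
\begin{equation}\label{e:Psi}
\bigl(0,\ (\delta_\xi R)\eta-T(\xi,\eta)+(\delta_\xi T)(\zeta,\eta)\bigr).
\end{equation}
So $\Psi$ is a morphism if and only if $R,T$ are $L$-linear and satisfy \eqref{e:prol}.

Now let $h=(R,T)$ be given along $S$ and satisfy the conditions of the theorem. Then $\Psi$ is defined on the submanifold $\{u\in S\}$, which is generating for $\widetilde L$. At a point $q\in S$, system \eqref{e:prol} has the form $\partial_{L\xi}h=L\partial_\xi h+\beta(\xi)$, where the linear map $\beta$ is determined by $h(q)$. For $v_j\in T_qS$ put
$$
h'\Bigl(\sum L^jv_j\Bigr)=\sum_jL^j\partial_{v_j}h+\sum_{i<j}L^{j-1-i}\beta(L^iv_j).
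$$
Equations \eqref{e:tang} say exactly that the right hand side vanishes on relations. So $h'$ is a well defined linear map on $T_q\M$. It extends the derivative of $h$ along $S$ and satisfies $h'(L\xi)=Lh'(\xi)+\beta(\xi)$. Substitute $h'$ for the derivative of $h$ in the formula for $\ddd\Psi$. By the computation above, the resulting linear map intertwines $\widetilde L$ and $\widehat L$. By Theorem \ref{t:mor}, $\Psi$ extends to a morphism near $(\pp,0,0)$.

The projections to $\M$ and the maps $\eta\mapsto\eta/2$ and $(\zeta,\eta)\mapsto(\zeta+\eta,\eta)$ are morphisms. By the uniqueness in Theorem \ref{t:mor}, the extension therefore has the form $(u,\psi(u,\zeta,\eta))$ with
$$
\psi(u,\zeta,\eta/2)=\psi(u,\zeta,\eta)/2,\qquad \psi(u,\zeta+\eta,\eta)=\psi(u,\zeta,\eta),
$$
because these identities hold for $u\in S$. Iterating the first one, we see that $\psi=\sum\psi_j(u,\zeta)\eta^j$ is linear in $\eta$. The second one shows that $\partial\psi_j/\partial\zeta^i$ is skew-symmetric in $i,j$, so the second derivatives of $\psi_j$ in $\zeta$ vanish. Thus $\psi=R\eta+T(\zeta,\eta)$, where $R$ and $T$ extend the given data and $T$ is skew-symmetric. By \eqref{e:Psi} and the sentence preceding it, $R$ commutes with $L$ and $\langle L,R\rangle=T$. Theorem \ref{t:ex} is proved.

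\subsection{Unique continuation: proof of Theorem \ref{t:un}}

Let $h$ be a conservation law, a strong symmetry, or the tensor $\langle L,R\rangle$ of a symmetry $R$. It suffices to show that if $h$ vanishes at the points of $S$, then $h=0$ near $\pp$. Let $\ell$ denote $L^*$ in the first case and left multiplication by $L$ in the other two. In each case all the tensors $\ell^jh$, $j\ge0$, satisfy one and the same linear system
\begin{equation}\label{e:lin}
\partial_{L\xi}h=\ell\,\partial_\xi h+\beta_\xi h
\end{equation}
with smooth coefficients. In the last two cases this is the equation $\delta_\xi h=0$, see Lemma \ref{l:prol}. For conservation laws we use (F1) and the identity
$$
(\partial_{L\xi}\alpha)(\eta)=(\partial_\xi\alpha)(L\eta)+\alpha\bigl((\partial_\xi L)\eta-(\partial_\eta L)\xi\bigr),
$$
which follows from $\ddd\alpha=\ddd(L^*\alpha)=0$.

\begin{Lemma}\label{l:hol}
Let $z_0$ be an eigenvalue of $L(q_0)$ with $\im z_0>0$. Split $\M=\M_1\times\M_2$ and $h=h_1\oplus h_2$ near $q_0$, where $\M_1$ carries the eigenvalues $z_0,\bar z_0$. Then $h_1$ is holomorphic for the complex structure {\rm(F4)} on $\M_1$. If $q_0\in S$ and the components of $h$, restricted to $S$, are flat at $q_0$, then $h_1=0$ near $q_0$.
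\end{Lemma}

\begin{proof}
At any given point, $J$ has the same $1$-jet as $g(L_1)$, where $g$ is a real polynomial that agrees with $\jmath$ to order $2n$ at the eigenvalues. At that point $g'(L_1)=0$. For a conservation law, (F1) now gives $\ddd(J^*\alpha_1)=0$. So $\alpha_1$ is the real part of a closed $(1,0)$-form.

For a symmetry we use the identity $\langle AB,R\rangle(\xi,\eta)=\langle A,R\rangle(B\xi,\eta)+A\langle B,R\rangle(\xi,\eta)$, valid when $A$ and $B$ commute with $R$ \cite[Lemma 2.2]{nij4}. Together with the $L$-linearity from Lemma \ref{l:prol}, it gives $\langle g(L_1),R_1\rangle=g'(L_1)\langle L_1,R_1\rangle$. Hence $\langle J,R_1\rangle=0$. In complex coordinates this is the Cauchy--Riemann equation $\partial_{J\xi}R_1=J\partial_\xi R_1$. So $R_1$ and $\langle L_1,R_1\rangle$ are holomorphic.

By \eqref{e:gen} and \eqref{e:lin}, the derivatives $\partial_{t_l}h$ are linear expressions in $h$ and the $\partial_{x_i}h$. Under the last assumption $h$ is therefore flat at $q_0$, and the holomorphic tensor $h_1$ vanishes.
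\end{proof}

Assume that $h=0$ on $S$, and put $W(q,z)=(z-\ell)^{-1}h$. This is a rational function of $z$ that vanishes at infinity. We prove that it has no poles for $q$ near $\pp$, which implies $h=0$.

\medskip
\emph{Step 1: there are no real poles.} The function $W(\cdot,z)$ satisfies \eqref{e:lin} for large $z$, as $W=\sum z^{-j-1}\ell^jh$. By rationality it does so wherever $z$ is not an eigenvalue. Apply Lemma \ref{l:char} to the identity map, with $z$ in a bounded open interval containing all real eigenvalues of $L$ near $\pp$. We get paths $C$ from $S$ to $q$ with $\partial_sC=(z-L)w$ and $w$ uniformly bounded. If $z$ is not an eigenvalue of $L(q)$, then it is not an eigenvalue anywhere on the path, by the remark after Lemma \ref{l:tr}. Along the path,
$$
\partial_sW=(z-\ell)\partial_wW-\beta_wW=\partial_wh+(\partial_w\ell-\beta_w)W,\qquad W|_{s=0}=0 .
$$
The coefficients of this equation are bounded uniformly in $z$. So $W(q,\cdot)$ is bounded on the interval and has no real poles.

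\medskip
\emph{Step 2: the structure of the non-real poles.} Let $\CC_+$ be the upper half-plane. Let $\Pi$ be the closure in $\M\times\CC_+$ of the set of pairs $(q,z)$ such that $z$ is a pole of $W(q,\cdot)$. By Lemma \ref{l:hol}, $\Pi$ has no points over $S$. Near a point $(q_0,z_0)\in\Pi$, the same lemma shows that $W$ is a meromorphic function on $\M_1\times\CC$ plus a function without poles. Points of indeterminacy are nowhere dense in a polar hypersurface. So $\Pi$ is locally the product of $\M_2$ and the polar hypersurface of this meromorphic function. It is thus the zero set of a reduced Weierstrass polynomial
\begin{equation}\label{e:weier}
(z-\lambda_1(q))\cdots(z-\lambda_m(q)),\qquad\lambda_j(q_0)=z_0,
\end{equation}
whose coefficients are holomorphic on $\M_1$ and whose roots are eigenvalues of $L$.

Put $r=\varepsilon^2-|x|^2-|t|$ and $D=\{r>0\}$. Since $\Pi$ is closed and has no points over $\pp$, the supremum of $\im z$ on the part of $\Pi$ over $D$ tends to $0$ with $\varepsilon$. Suppose that this part is non-empty. Then $r^2\im z$ attains on it a positive maximum $\kappa$ at some point $(q_0,z_0)$, and $t(q_0)\neq0$. With $\lambda_j$ from \eqref{e:weier}, consider the holomorphic functions
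$$
\Lambda=\frac1m\sum\lambda_j=\mu+\ii\nu,\qquad \Gamma=\frac1{2m}\sum(\lambda_j-\Lambda)^2 .
$$
We have $\im\lambda_j\le\kappa/r^2$. Hence $\nu\le\kappa/r^2$ with equality at $q_0$, and so $\kappa/r^2-\nu=O(|q-q_0|^2)$. The numbers $\im(\lambda_j-\Lambda)$ are bounded above by this difference and have zero sum. They are therefore $O(|q-q_0|^2)$, and $\im\Gamma=o(|q-q_0|^2)$. As $\Gamma$ is holomorphic and $\Gamma(q_0)=0$, we get $\Gamma=O(|q-q_0|^3)$. By (F2), on a dense set and hence everywhere near $q_0$,
$$
L^*\ddd\Lambda=\frac1m\sum\lambda_j\ddd\lambda_j=\Lambda\,\ddd\Lambda+\ddd\Gamma .
$$
We have obtained two facts: the form $(L^*-\Lambda)\ddd\Lambda$ has zero $1$-jet at $q_0$, and the function $\log\nu+\phi$, where $\phi=2\log r$, has a local maximum at $q_0$.

\medskip
\emph{Step 3: these facts are incompatible for small $\varepsilon$.} All quantities below are evaluated at $q_0$, and the constants in $O(\cdot)$ do not depend on $\varepsilon$ or $q_0$. We have $\ddd\nu=-\nu\,\ddd\phi$. The imaginary part of $(L^*-\Lambda)\ddd\Lambda=0$ is $(L^*-\mu)\ddd\nu=\nu\,\ddd\mu$. Therefore
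\begin{equation}\label{e:dLam}
\ddd\Lambda=-(L^*-\bar\Lambda)\ddd\phi,\qquad \ddd\mu=O(1/r),\qquad\ddd\nu=O(\nu/r).
\end{equation}
By \eqref{e:gen}, the unit vector $\xi=(0,t/|t|)$ can be written as $\sum L^jv_j$, where the $v_j$ are bounded real vectors with zero $t$-component. Put
$$
Z=\sum_{i<j}\Lambda^{j-1-i}L^iv_j,\qquad Y=(L-\Lambda)Z=\xi-\sum\Lambda^jv_j .
$$
These complex vectors are bounded, and their imaginary parts are $O(\nu)$. We have $\ddd\Lambda(Y)=0$, so $\ddd\bar\Lambda(\bar Y)=0$. Together with \eqref{e:dLam} this gives
$$
\ddd\Lambda(\bar Y)=2\ii\,\ddd\nu(\bar Y)=-2\ii\nu\,\ddd\phi(\bar Y),\qquad
\ddd\Lambda(Z)=-\ddd\phi(Y)-2\ii\nu\,\ddd\phi(Z).
$$
Regard $Z$ as a constant vector field and differentiate the function $\ddd\Lambda\bigl((L-\Lambda)Z\bigr)$ in the direction $\bar Y$. Writing $\partial^2$ for the Hessian in our coordinates, we get
$$
\partial^2\Lambda(Y,\bar Y)=\ddd\Lambda(\bar Y)\,\ddd\Lambda(Z)-\ddd\Lambda\bigl((\partial_{\bar Y}L)Z\bigr).
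$$
The imaginary part of this identity is
$$
\partial^2\nu(Y,\bar Y)=2\nu\,|\ddd\phi(Y)|^2+O(\nu^2/r^2+\nu/r).
$$
The $t$-component of $Y$ is radial, so $\partial^2r(Y,\bar Y)=O(1)$ and $\ddd r(Y)=-1+O(\varepsilon)$. Consequently
$$
\partial^2(\log\nu+\phi)(Y,\bar Y)=|\ddd\phi(Y)|^2+\partial^2\phi(Y,\bar Y)+O\Bigl(\frac{\nu+r}{r^2}\Bigr)
=\frac{2|\ddd r(Y)|^2+O(\nu+r)}{r^2}.
$$
For small $\varepsilon$ this is positive, which is impossible at a local maximum.

Thus, for $q\in D$, the function $W(q,\cdot)$ has no poles in $\CC_+$. By conjugation and Step~1 it has no poles at all. Theorem \ref{t:un} is proved.

\subsection{The $\gl$-regular case: proof of Corollary \ref{c:reg}}

Assume (a). Every $1$-form on a curve is closed, so Theorem \ref{t:ex} gives (b). A relation at $q$ has the form $v_j=c_je$ with $e$ cyclic, so $\sum c_jL^j=0$ at $q$. Hence $\delta_v$ contains no derivatives. It annihilates the powers of $L$, and these span the centraliser of $L(q)$. So \eqref{e:tang} holds with $T=0$ for every $R$ commuting with $L$, which gives (c).

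Suppose that (a) fails. By the last remark of Section \ref{s:mor}, there are points $q_k\in S\setminus\{\pp\}$, $q_k\to\pp$, at which $L$ has a non-real eigenvalue. Take a smooth function $\varphi$ on $S$ that is flat at $\pp$ and at all $q_k$ and has no other zeros. Consider the data $\varphi\,\Id$ and $\varphi\,\alpha$, where $\alpha$ is a cyclic covector field. Every symmetry of $L$ is strong \cite[Theorem 1.2]{nij4}. So, by Lemma \ref{l:hol}, an extension of either datum would have a vanishing block near $q_k$ for large $k$. This is false at the points of $S$ where $\varphi\ne0$. Thus (b) and (c) both fail.

Assume (a) again. Extending a cyclic covector field gives $\alpha_0$. Let $R_0=\sum g_iL^{n-i}$ be the extension of $x\,\Id$. By \cite[Lemma 2.3]{nij4}, $L^*\ddd g_i=\sigma_i\,\ddd g_1+\ddd g_{i+1}$, where $g_{n+1}=0$. At $\pp$ this gives $\ddd g_i(L^j\partial_x)=1$ for $i+j=n$ and $0$ otherwise, $0\le j<n$. So $R_0$ is regular.

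For any regular $R_0$ with $R_0(\pp)=0$, the same relations show that the curve $g_1=\dots=g_{n-1}=0$ is generating. On it $R_0=g_n\Id$. The spectrum of $R_0$ is real, so $v(R_0)=\Res v(z)(z-R_0)^{-1}$ is a smooth operator field for every smooth germ $v$. At each point it has the $1$-jet of a polynomial in $R_0$. Products of symmetries are symmetries \cite[Theorem 1.2]{nij4}, so $\sum v_i(R_0)L^{n-i}$ is a symmetry. Its values on the curve are arbitrary, and by Theorem \ref{t:un} there are no other symmetries. Finally, the forms $R^*\alpha_0$ are conservation laws by \cite[Theorem 1.3]{nij4}, applied to $R$ and $RL$. They take arbitrary values on the curve, and Theorem \ref{t:un} applies again. The corollary is proved.

\section{Proofs: Applications}

\subsection{Integration for an arbitrary initial curve: proof of Theorems \ref{t:cauchy} and \ref{t:quad}}

\emph{Existence.} Let $U=U_\gamma$ be the map \eqref{e:U} on the space $\mathcal P_{n-1}$ of scalar polynomials. Let $P(z)$ be the characteristic polynomial of $L(U(a))$. By Lemma \ref{l:tr},
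$$
\Delta(z,a(z))=e(z)P(z),
$$
where $e\in\OO$ has no zeros. So the roots of \eqref{e:roots} are the eigenvalues of $L(U(a))$. In case (H) they are real, as $U$ is a proper family.

For fixed $z$, the form $\ddd a(z)/\Delta(z,a(z))$ is pulled back from a line. Hence the forms $\omega_i$ are closed. Take the polynomials $\chi_j$ at the point $U(a)$. Since $\chi_j/P=z^{j-n}+O(z^{-n-1})$ at infinity,
\begin{equation}\label{e:dual}
\Res\frac{z^{n-1-i}\chi_j(z)}{P(z)}=\begin{cases}1,&i=j,\\0,&i\ne j,\end{cases}\qquad 0\le i,j\le n-1 .
\end{equation}
Let $p_j\in\mathcal P_{n-1}$ be the remainder of $e\chi_j$ modulo $P$. By \eqref{e:dual}, the forms $\omega_i$ and the vectors $p_j$ are dual bases. So the functions $t_i=\int_0^a\omega_i$ are coordinates, and $\partial_{t_j}=p_j$. By \eqref{e:E} and the Cayley--Hamilton theorem, $E_a$ vanishes on multiples of $P$. Hence, with $\gamma'$ evaluated at $a(z)$,
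$$
\partial_{t_j}U=E_a(p_j\gamma')=E_a(\chi_j\,e\gamma')=\chi_j(L)\,E_a(e\gamma')=A_j\,\partial_{t_0}U .
$$
On the constant polynomials $a=x$ we have $U=\gamma(x)$ and $e=1$, so $p_0=1$. There $t_0=x$ and $t_1=\dots=t_{n-1}=0$. Thus $u(t)=U(a(t))$ solves \eqref{sys}. Setting some of the times to zero, we get a solution of any subsystem. The first and third statements of Theorem \ref{t:quad} hold for this solution.

\medskip
\emph{Formula \eqref{e:quad}.} Let $C$ be the homotopy from $U(a)$ to $\gamma(a(z))$. By (F1), the form $\theta=(z-L^*)^{-1}\ddd f$ is closed. If $P(z)\ne0$, it is defined along the whole path $C$, and
$$
\partial_s\bigl(\theta(\partial_aC)\bigr)=\partial_a\bigl(\theta(\partial_sC)\bigr)=\partial_a\bigl(\ddd f(w)\bigr)\in\OO .
$$
So $\Res\theta(\partial_aC)$ is the same for $s=0$ and $s=1$. For $s=0$ it equals $\partial_af(U(a))$. For $s=1$ it is the value on $\partial_a$ of the form in \eqref{e:quad}. This proves the second statement of Theorem \ref{t:quad}.

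\medskip
\emph{Uniqueness.} In case (A) the equations determine the Taylor series. In case (H), let $u(x,t)$ be a smooth solution of a subsystem of \eqref{sys}; the absent times are set to zero. From now on $P$ and $\chi_j$ are taken at the point $u(x,t)$. Apply Lemma \ref{l:char} with $b_l=\chi_l$. It shows that $u$ is equivalent to the proper family $\gamma(X^0)$. In particular, $\Delta(z,X^0)$ is a unit times $P$.

By division, $X^0=a+QP$, where $a=a(x,t)\in\mathcal P_{n-1}$ and $Q\in\OO$. Both $a$ and $Q$ vanish at $(x,t)=0$, because $X^0$ does. Put $Y_s=a+sQP$. As $Y_s-X^0=(s-1)QP$ and $Q$ is small, $\Delta(z,Y_s)=e_sP$ with a unit $e_s$. Therefore
$$
\partial_s\gamma(Y_s)=\Delta(z,Y_s)\,e_s^{-1}Q\,\gamma'(Y_s)\in N_{\gamma(Y_s)}\OO^n .
$$
So $u$ is equivalent to $\gamma(a(z))$, and hence to $U(a)$. By Lemma \ref{l:key}, $u(x,t)=U(a(x,t))$.

It remains to show that $a^*\omega_i=\ddd t_i$. For fixed $z$ with $P(z)\ne0$,
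\begin{equation}\label{e:diff}
\frac{\ddd X^0}{\Delta(z,X^0)}-\frac{\ddd a(z)}{\Delta(z,a(z))}=\ddd\int_0^1e_s^{-1}Q\,\ddd s ,
\end{equation}
and the right hand side has no poles. We claim that
\begin{equation}\label{e:Theta}
\frac{\ddd X^0}{\Delta(z,X^0)}=\Theta,\qquad\text{where}\quad\Theta=\frac1{P(z)}\sum_{j\ge0}\chi_j(z)\,\ddd t_j .
\end{equation}
By (F2) and the resolvent identity, we have on $\M$
$$
\ddd\,\frac{\chi(y)-\chi(z)}{(y-z)\chi(z)}=\chi(y)(y-L^*)^{-1}\,\ddd\frac1{\chi(z)} .
$$
The coefficient of $y^{n-1-i}$ in this identity is $\ddd(\chi_i/\chi)=A_i^*\ddd(1/\chi)$. Hence $\partial_{t_j}(\chi_i/P)=\ddd(1/\chi)(A_iA_ju_x)$ is symmetric in $i,j$, and $\Theta$ is closed. Pull $\Theta$ back by the map $(x,t,s)\mapsto(X,st)$ of Lemma \ref{l:char}; note that $P(z)$ stays non-zero along these paths. The result is closed and, by the equation for $X$, has no $\ddd s$-component. So it does not depend on $s$. Comparing $s=0$ with $s=1$ gives \eqref{e:Theta}.

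By \eqref{e:diff}, \eqref{e:Theta} and \eqref{e:dual}, $a^*\omega_i=\Res z^{n-1-i}\Theta=\ddd t_i$. So $u$ is the solution constructed above. Theorems \ref{t:cauchy} and \ref{t:quad} are proved.

\subsection{Non-real eigenvalues: proof of Theorem \ref{t:sharp}}

By Theorems \ref{t:ex} and \ref{t:cauchy}, (a) implies (b) and (c). Suppose that (a) fails. Then on some open set $L$ has a smooth non-real eigenvalue $\lambda$. We claim that near some point $\pp$ there is a complex function $g$ such that
$$
g(\pp)=0,\qquad\ddd g\ne0,\qquad L^*\ddd g=\lambda\,\ddd g,
$$
and $\lambda$ is a function of $g$. If $\ddd\lambda(\pp)\ne0$ at some point, take $g=\lambda-\lambda(\pp)$ and use (F2). Otherwise $\lambda$ is locally constant. On a smaller open set, the image $\mathcal V$ of $L-\lambda$ is then a proper subbundle of the complexified tangent bundle. It is involutive by \eqref{e:nij}, and $\mathcal V+\bar{\mathcal V}$ is the whole bundle. By Nirenberg's complex Frobenius theorem \cite{nirenberg}, the annihilator of such a subbundle is locally spanned by differentials of functions. This proves the claim. The forms $\ddd g$ and $\ddd\bar g$ are independent, as they belong to different eigenvalues.

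Let $\varphi(x)=e^{-1/x^2}$. The hypersurface $S=\{\im g=0\}$ is generating, because its tangent spaces are not $L$-invariant. Put $\alpha=\varphi(\re g)\,\ddd\re g$ along $S$. The pull-back of $(L^*)^j\alpha$ to $S$ is a function of $\re g$ times $\ddd\re g$, so it is closed. By Lemma \ref{l:hol}, the $(\lambda,\bar\lambda)$-block of a conservation law extending $\alpha$ would vanish near $\pp$. But along $S$ this block is $\alpha$ itself. So (b) fails.

Next, choose a curve with $\gamma(0)=\pp$ and $g(\gamma(x))=\varphi(x)$. If $u(x,t_1)$ solves the first equation of \eqref{sys}, then $G=g(u)$ satisfies $G_{t_1}=(\lambda-\sigma_1)G_x$. Hence $G$ is flat at the origin. Since $\lambda-\sigma_1$ is not real, $G$ is holomorphic in isothermal coordinates. So $G=0$ near the origin, which contradicts $G(x,0)=\varphi(x)$. Thus (c) fails, and Theorem \ref{t:sharp} is proved.

\section{Conclusion}

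In the parametrisation of symmetries and conservation laws, the role of $\gl$-regularity is to make the generating submanifold a curve. For a general Nijenhuis operator the same parametrisation holds on a submanifold of higher dimension, once the tensor $\langle L,R\rangle$ is included in the data and the tangential equations are imposed. For the solvability of system \eqref{sys}, $\gl$-regularity plays no role. In both problems, the obstruction to passing from analytic to arbitrary smooth data is the presence of non-real eigenvalues.

Two questions are not settled here. First, when $\dim S>1$, Theorem \ref{t:ex} reduces the problem to the tangential equations but does not solve them. At a point where $L$ is scalar, every generating submanifold is open and there is no reduction. Second, for smooth operators with non-real eigenvalues we have proved uniqueness only for the linear problems of Theorem \ref{t:un}. We do not know whether it holds in this generality for morphisms and for system \eqref{sys}.

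\end{document}
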